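\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}_{\langle g\rangle}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\title{On divergence of delocalized eta invariant\\ of fibered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lott's delocalized eta invariant is the basic numerical counterpart of the higher rho invariant. It is defined by an integral of heat traces on the universal covering, and it has been an open question whether a spectral gap forces this integral to converge. In this paper, we answer the question in the negative. We construct closed fibered manifolds whose Laplacian is invertible in the middle degrees on the universal covering, and for which the delocalized eta integral of the signature operator diverges exponentially. The same manifolds carry invertible twisted Dirac operators with divergent delocalized eta integral. The fundamental group is elementary amenable, and its delocalized trace extends to no holomorphically closed Banach subalgebra of the group $C^*$-algebra.
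\end{abstract}

\section{Introduction}

The eta invariant of Atiyah, Patodi and Singer \cite{APS} is the boundary term in the signature theorem. Once the fundamental group is taken into account, it is refined by the higher rho invariant, a secondary class in the $K$-theory of a geometric $C^*$-algebra. Higher rho invariants detect topological nonrigidity of manifolds \cite{HR,WXY}, and Liu and Wang \cite{LW} proved product formulas for them on fibered manifolds.

To use such a class, one needs numbers that detect it. The standard candidates are due to Lott \cite{Lo92,Lo99}. Let $M$ be a closed manifold with fundamental group $G$, let $D$ be a self-adjoint Dirac type operator on $M$, and let $\widetilde D$ be its lift to the universal covering $\widetilde M$. For $g\neq 1$ with conjugacy class $\langle g\rangle$, and an equivariant smooth kernel $K$, put
\[
\tr(K)=\sum_{\gamma\in\langle g\rangle}\int_{\F}\mathrm{tr}\,K(x,\gamma x)\,dx,
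\]
where $\F$ is a fundamental domain. The \emph{delocalized eta invariant} is the limit, as $t\to\infty$, of
\begin{equation}\label{eq:eta}
\eta_{\langle g\rangle}(\widetilde D;t)=\frac1{\sqrt\pi}\int_0^t\tr\big(\widetilde De^{-t'\widetilde D^2}\big)\frac{dt'}{\sqrt{t'}}.
\end{equation}

The higher rho invariant of $\widetilde D$ is defined as soon as $\widetilde D$ is invertible. For the signature operator, the corresponding hypothesis is that the Laplacian of $\widetilde M$ is invertible in the middle degrees \cite{Lo92,We,LLP}. The trace $\tr$ is in general not continuous in the operator norm, so the following question arises (cf.\ \cite{Lo99,XY,CWXY}).
\begin{quote}
Does the delocalized eta invariant converge whenever $\widetilde D$ is invertible?
\end{quote}

We show that it does not. Let us say that a function $F$ \emph{blows up exponentially} if $\limsup_{t\to\infty}t^{-1}\log|F(t)|>0$. Our first theorem concerns the signature operator.

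\begin{theorem}\label{thm:sgn}
There exist a finitely presented elementary amenable group $G$ and an element $g\in G$ of order two with the following property. For every $k\geq4$ there is a closed spin manifold $M=Y\times S^3$ of dimension $4k-1$ with $\pi_1(M)=G$, and a metric making $M\to Y$ a Riemannian submersion, such that
\begin{enumerate}
\item the Hodge Laplacian $\widetilde\Delta$ of $\widetilde M$ is invertible in degrees $2k-1$ and $2k$;
\item $\eta_{\langle g\rangle}(\widetilde D^{sgn};t)$ blows up exponentially, where $D^{sgn}$ is the signature operator of $M$;
\item the heat trace $\tr(e^{-t\widetilde\Delta})$ in degree $2k-1$ blows up exponentially.
\end{enumerate}
\end{theorem}

By the last assertion, Lott's delocalized Betti number, which is the large time limit of this heat trace, also fails to exist. We obtain in addition an example that is invertible on all sections.

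\begin{theorem}\label{thm:dirac}
Each manifold $M$ in Theorem \ref{thm:sgn} has a metric and a Hermitian bundle with unitary connection such that the twisted spin Dirac operator $\widetilde D$ on $\widetilde M$ is invertible and $\eta_{\langle g\rangle}(\widetilde D;t)$ blows up exponentially.
\end{theorem}

The usual way of pairing a higher rho invariant with $\tr$ is to extend $\tr$ to a holomorphically closed subalgebra of $C^*_r(G)$. For our group this is impossible, although $G$ satisfies the Baum--Connes conjecture by \cite{HK}.

\begin{theorem}\label{thm:trace}
Let $G$ and $g$ be as in Theorem \ref{thm:sgn}. Let $\mathcal B$ be a Banach algebra with $\C G\subset\mathcal B\subset C_r^*(G)$ that is closed under holomorphic functional calculus. Then $\tr:\C G\to\C$ is not continuous for the norm of $\mathcal B$.
\end{theorem}

The idea is as follows. Our group contains a lamplighter group, and $\langle g\rangle$ is a quadric in the group of lamps. After Fourier transform, $\tr$ involves a Bernoulli measure with negative weights. A percolation operator is self-adjoint, but its resolvent averaged against such a measure is singular at non-real points. The low energy part of an elliptic operator only approximates the percolation operator, with an error spread over all of $G$. The main step is therefore to prove that the singularity survives every small perturbation.

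Let us recall the earlier work. For invertible operators, convergence is known when $\langle g\rangle$ has polynomial growth \cite{Lo99,XY}, when $G$ is hyperbolic \cite{Pu}, and, for any group, when the spectral gap is sufficiently large \cite{CWXY}. Theorem \ref{thm:dirac} shows that the largeness assumption of Chen, Wang, Xie and Yu cannot be dropped. Piazza and Schick \cite{PS} gave a divergent example in which the operator has no spectral gap. We know of no earlier example with a gap. The percolation operator comes from the work of Grigorchuk--\.Zuk \cite{GZ} and Dicks--Schick \cite{DS}, and our finite presentation follows Cornulier's argument for wreath products \cite{Co}. We also use the classical renewal decomposition of walks, and Witten's deformation \cite{Wi}, which was developed on coverings in \cite{BFKM}. We do not settle the question for the untwisted spin Dirac operator, nor for torsion free or linear groups. Our examples concern the integral \eqref{eq:eta}; they do not show that any higher rho invariant vanishes.

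Here is the plan. Section \ref{sec:pre} collects notation and a heat kernel estimate. In Section \ref{sec:group} we define the group. In Section \ref{sec:alg} we prove divergence for an open set of matrices over the group algebra, and deduce Theorem \ref{thm:trace}. In Section \ref{sec:base} we realize one of these matrices by a deformed signature operator on the base $Y$. In Section \ref{sec:fiber} we pass to $Y\times S^3$ and prove Theorems \ref{thm:sgn} and \ref{thm:dirac}.

\section{Preliminary}\label{sec:pre}

In this section, we introduce the norms used later and show that a large spectral gap makes delocalized heat traces decay.

Let $Y$ be a closed Riemannian manifold with fundamental group $G$, and fix a word length $|\cdot|$ on $G$. Let $M$ be $Y$ or $Y\times S^3$, with a metric for which $M\to Y$ is a Riemannian submersion. We write $\F$ for a bounded fundamental domain in $\widetilde Y$, and also for its preimage in $\widetilde M$. From now on all operators act on the universal coverings, and we drop the tilde from operators. A Dirac type operator is a self-adjoint operator that differs from a Dirac operator by a bundle endomorphism.

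For a bounded $G$-equivariant operator $K$ between spaces of $L^2$-sections, and $\lambda\geq0$, set
\[
K_\gamma=1_\F K\gamma1_\F,\qquad \|K\|_\lambda=\sum_{\gamma\in G}e^{\lambda|\gamma|}\|K_\gamma\|.
\]
We also allow $\ell^2(G)^2$ as source or target, with $1_\F$ the projection onto the functions supported at $1$. Since $(KK')_\gamma=\sum_{\gamma'}K_{\gamma'}K'_{\gamma'^{-1}\gamma}$, these norms are submultiplicative. They are invariant under adjoints. The operators on $\ell^2(G)^2$ with $\|K\|_0<\infty$ form the algebra $M_2(\ell^1G)$.

If the trace norms of the $K_\gamma$ are summable, then $\tr(K)=\sum_{\gamma\in\langle g\rangle}\Tr K_\gamma$ is defined. In that case $\tr(KK')=\tr(K'K)$, and this number is $O(\|K'\|_0)$. By the Gaussian estimates for heat kernels, this applies to $e^{-tD^2}$ and $De^{-tD^2}$.

\begin{lemma}\label{lem:gap}
Given $Y$ and $\lambda$, there are constants $\kappa_0$ and $C$ with the following property. Let $D$ be a Dirac type operator on $M$, and let $E$ be an equivariant orthogonal projection commuting with $D^2$ and $1_\F$. Let $\Delta$ be the restriction of $D^2$ to the range of $E$, and $\Pi$ the projection onto $\ker\Delta$. If the spectrum of $\Delta$ lies in $\{0\}\cup[\kappa^2,\infty)$ with $\kappa\geq\kappa_0$, then
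\[
\|\Pi\|_\lambda\leq C,\qquad\|e^{-t\Delta}-\Pi\|_\lambda\leq Ce^{-t}\quad(t\geq0).
\]
If moreover $\Pi=0$, then $\tr(D^ie^{-tD^2}E)=O(e^{-t})$ as $t\to\infty$, for $i=0,1$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from $\F$ to $\gamma\F$ in $\widetilde Y$. Unit propagation speed gives $\|(e^{-t\Delta})_\gamma\|\leq e^{-d^2/4t}$, see \cite{CGT}. Also $\|e^{-t\Delta}-\Pi\|\leq e^{-t\kappa^2}$. Taking $t=d/2\kappa$, we get $\|\Pi_\gamma\|\leq2e^{-\kappa d/2}$. Treating $t\leq d/2\kappa$ and $t\geq d/2\kappa$ separately, we find $\|(e^{-t\Delta}-\Pi)_\gamma\|\leq3e^{-\kappa d/2}$ for all $t$. The geometric mean of this bound and $e^{-t\kappa^2}$ is $\sqrt3e^{-t\kappa^2/2}e^{-\kappa d/4}$. Since $d$ grows linearly in $|\gamma|$, we can sum over $G$ when $\kappa$ is large. For the last assertion, write $D^ie^{-tD^2}E=D^ie^{-D^2}\cdot e^{-(t-1)\Delta}E$.
\end{proof}

\section{The group and its delocalized trace}\label{sec:group}

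In this section, we construct $G$ and $g$, and express $\tr$ through a quadratic form.

Let $X=\Z\sqcup\{1',2',\dots\}$, regarded as a union of three rays. Houghton's group $H$ consists of the permutations of $X$ that are translations on each ray outside a finite set. It is finitely presented \cite{Br}. It is an extension of $\Z^2$ by the group of finitely supported permutations.

Fix an integer $n\geq1$, which will be chosen large in Section \ref{sec:alg}, and put $q=2^n$. For $J\subset X$, let $V_J$ be the $\mathbb F_2$-vector space with basis $J\times\{1,\dots,n\}$. Let $GL_J$ be the group of automorphisms of $V_J$ whose matrix differs from the identity in finitely many entries. It acts on $A_J=V_J\oplus V_J$, by the inverse transpose on the second summand. Put $L_J=A_J\rtimes GL_J$ and $A=A_X$. The quadratic form
\[
Q(v,v')=\sum_iv_iv_i'\in\mathbb F_2
\]
on $A$ is invariant under $GL_X$ and $H$.

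\begin{definition}
Let $G=L_X\rtimes H$, and let $g\in A$ be an element with $Q(g)=1$.
\end{definition}

\begin{proposition}
The group $G$ is finitely presented and elementary amenable, and $\langle g\rangle=\{b\in A:Q(b)=1\}$.
\end{proposition}

\begin{proof}
The kernel of $G\to H\to\Z^2$ is locally finite, so $G$ is elementary amenable. A vector and a covector with pairing $1$ can be made the first elements of a basis and its dual basis. Hence $GL_X$ is transitive on $\{Q=1\}$, which gives the conjugacy class.

The group $L_X$ is generated by the basis vectors of $A$ and the elementary matrices. Since $K_2(\mathbb F_2)=0$, the Steinberg relations present $GL_X$ \cite{Mi}. To present $L_X$, add the relations saying that the basis vectors are commuting involutions, and those describing the action on them. Each generator involves at most two points of $X$, and each relation at most four. So $H$ permutes the generators and the relations with finitely many orbits. The stabilizer of a generator is isomorphic to $H$, hence finitely generated. We obtain a finite presentation of $G$ from one of $H$ by adding one generator from each orbit, the relations that it commutes with generators of its stabilizer, and one relation from each orbit.
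\end{proof}

Define two traces on $\ell^1G$ that vanish on $G\setminus A$, by $\tau_0(b)=1$ and $\tau(b)=(-1)^{Q(b)}$ for $b\in A$. Then
\begin{equation}\label{eq:two}
\tr=\tfrac12(\tau_0-\tau).
\end{equation}
For $k\in\Z$, put
\[
\beta_k=\frac1q\sum_{b\in A_{\{k\}}}(-1)^{Q(b)}b,\qquad p_k=\frac{1-\beta_k}2,\qquad w=\frac{1-q}2.
\]
At the character $(\xi,\xi')$ of $A_{\{k\}}$, the element $\beta_k$ takes the value $(-1)^{\xi\cdot\xi'}$. Thus $p_k$ is a projection, and it maps to $0$ in $\C[G/A]$. We have $\tau(\beta_k)=q$. For $1\neq b\in A_{\{k\}}$ we have $\tau(b\beta_k)=0$, because $Q(b\,\cdot)+Q(\cdot)$ is a nonconstant affine function. Therefore
\begin{equation}\label{eq:w}
\tau(p_k)=w,\qquad|\tau(bp_k)|\leq|w|\quad\text{for all }b\in A_{\{k\}}.
\end{equation}

Let $s\in H$ be the shift $k\mapsto k+1$ of $\Z$, fixing the third ray. We set
\[
u=p_1s,\qquad\rho=\sqrt{|w|},\qquad a=\frac\rho2+u+u^*\in\mathbb RG.
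\]
With respect to $\tau$, the element $u+u^*$ is the adjacency operator of bond percolation on $\Z$ with the negative ``probability'' $w$.

\section{Divergence in the group algebra}\label{sec:alg}

In this section, we prove the following proposition. Note that $h$ is not assumed to be self-adjoint or finitely supported.

\begin{proposition}\label{prop:alg}
If $n$ is large enough, there are $\lambda,\delta>0$ with the following property. Whenever $h\in M_2(\ell^1G)$ satisfies $\|h-\mathrm{diag}(a,0)\|_\lambda<\delta$, the functions
\[
t\mapsto\int_0^t\tr\big(h^ie^{-t'h^2}\big)\,dt',\qquad i=0,1,
\]
both blow up exponentially.
\end{proposition}

\subsection{A transfer operator}

We write elements of $G$ as $\gamma=l\sigma$ with $l\in L_X$ and $\sigma\in H$. For $J\subset X$, let $G_J$ be the subgroup where $l\in L_J$ and $\sigma$ fixes $X\setminus J$ pointwise. Disjoint sets give commuting subgroups. Put $G_+=G_{X\setminus\Z_{\leq0}}$, and write $y^{(\ell)}=s^\ell ys^{-\ell}$. For $y\in\C G_+$, the element $y^{(\ell)}$ commutes with $A_{[1,\ell]}$.

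The \emph{depth} $d(\gamma)$ of $\gamma=l\sigma\in G_+$ is the least $d\geq0$ such that $l\in L_{X\setminus\Z_{>d}}$ and both $\sigma$ and $\sigma^{-1}$ are translations on $\Z_{>d}$. The length of this translation is at most $d(\gamma)$, since $\sigma^{\pm1}(d+1)\geq1$. In particular, $d(\gamma)=0$ exactly when $\gamma\in G_{X\setminus\Z}$.

Applying $\tau$ entrywise, we define a seminorm on $M_2(\C G_+)$ by
\[
\|y\|_*=\sup_{\gamma\in G_+}q^{-d(\gamma)}\|\tau(\gamma y)\|\leq\|y\|_0.
\]
Let $\mathcal Y$ be the associated Banach space.

We will use the following dichotomy for $\gamma\in G_+$ and $\ell\geq0$. If $\gamma$ does not lie in $A_{[1,\ell]}\times G_+^{(\ell)}$, then $\tau(\gamma y^{(\ell)})=0$ for all $y$, because $\tau$ is supported on $A$. Otherwise $\gamma=b\bar\gamma^{(\ell)}$ with $b\in A_{[1,\ell]}$ and $\bar\gamma\in G_+$, and
\begin{equation}\label{eq:split}
\tau(\gamma y^{(\ell)})=\tau(b)\tau(\bar\gamma y),\qquad d(\bar\gamma)\leq\max\{d(\gamma)-\ell,0\}.
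\end{equation}

Let $e=\mathrm{diag}(1,0)$, and define $Py=w^{-1}\,eu\,y\,u^*e=w^{-1}\,p_1\,ey^{(1)}e$.

\begin{lemma}\label{lem:P}
On $\mathcal Y$ we have $\|P\|\leq1$ and $\|P^2-P\|\leq2/q$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the matrix $\tau(\gamma Py)$ is either zero or $w^{-1}\tau(bp_1)\,e\tau(\bar\gamma y)e$. Hence \eqref{eq:w} gives
\begin{align*}
\tau(\gamma Py)&=e\tau(\gamma y)e&&\text{if }d(\gamma)=0,\\
\|\tau(\gamma Py)\|&\leq q^{d(\gamma)-1}\|y\|_*&&\text{if }d(\gamma)\geq1.
\end{align*}
Thus $\|P\|\leq1$. The element $y'=Py-eye$ satisfies $\|y'\|_*\leq2\|y\|_*$, and $\tau(\gamma y')=0$ when $d(\gamma)=0$. The same two formulas now give $\|Py'\|_*\leq2\|y\|_*/q$. Finally, $Py'=(P^2-P)y$.
\end{proof}

Next we estimate the effect of arbitrary group elements. Define a homomorphism $\hgt:G\to\Z$ by $\sigma(k)=k+\hgt(l\sigma)$ for $k\ll0$. Let $J$ be the union of an interval of $\Z$ and an initial segment of the third ray. We say that $l\sigma$ has \emph{window} $J$ if $l\in L_J$ and $\sigma^{\pm1}$ are translations on each of the three components of $X\setminus J$.

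By induction on word length, there is an integer $c_0\geq1$ such that the numbers $c_\gamma=c_0(|\gamma|+1)$ have the following properties. First, $|\hgt(\gamma)|\leq c_\gamma$. Second, for $\nu\in\Z$ the element
\[
\gamma[\nu]=s^\nu\gamma s^{-\nu-\hgt(\gamma)}
\]
has window $[\nu-c_\gamma,\nu+c_\gamma]\cup\{1',\dots,c_\gamma'\}$, with translation lengths at most $c_\gamma$. This element has height zero, so it fixes the integers to the left of its window.

\begin{lemma}\label{lem:piece}
Let $\alpha$ and $\beta$ be products of projections $p_k$ with $k\in[1,\ell]$ and elements $\gamma[\nu]$ with $[\nu-c_\gamma,\nu+c_\gamma]\subset[1,\ell]$. Let $N$ be the sum of $c_\gamma$ over all factors of the second kind. Then
\[
\|\alpha\,y^{(\ell)}\beta\|_*\leq q^{\ell+22N}\|y\|_*.
\]
\end{lemma}

\begin{proof}
Put $J_m=[1,\ell+m]\cup\{1',\dots,m'\}$. Let $\mathcal P_m$ be the set of elements of $G_+$ with window $J_m$ and translation lengths at most $m$. Then $\mathcal P_m\mathcal P_{m'}\subset\mathcal P_{m+m'}$, and each factor $\gamma[\nu]$ lies in $\mathcal P_{c_\gamma}$. Following a large integer through the three factors, we also see that
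\begin{equation}\label{eq:depth}
d(\gamma'\gamma\gamma'')\leq\ell+d(\gamma)+2m\qquad(\gamma',\gamma''\in\mathcal P_m,\ \gamma\in G_+).
\end{equation}

Move all projections towards $y^{(\ell)}$. This gives $\alpha=\gamma_1f$ and $\beta=f'\gamma_2$, where $\gamma_1,\gamma_2\in\mathcal P_N$ and $f,f'$ are products of projections in $\C A_{J_{2N}}$. Let $J'=J_{2N}\setminus[1,\ell]$, so that $|A_{J'}|=q^{8N}$. Expand $f=\sum_{b\in A_{J'}}f_bb$, where $f_b\in\C A_{[1,\ell]}$ has operator norm at most $1$, and likewise for $f'$. Then
\[
fy^{(\ell)}f'=\sum_{b,b'\in A_{J'}}f_bf'_{b'}\,b\,y^{(\ell)}b'.
\]
By the Cauchy--Schwarz inequality, $\|f_bf'_{b'}\|_0\leq|A_{[1,\ell]}|^{1/2}=q^\ell$.

Since $\tau$ is a trace, $\tau(\gamma\alpha y^{(\ell)}\beta)$ is therefore a combination of terms $\tau(\gamma'\gamma\gamma''y^{(\ell)})$ with $\gamma',\gamma''\in\mathcal P_{3N}$. The coefficients have total modulus at most $q^{\ell+16N}$. By \eqref{eq:split} and \eqref{eq:depth}, each term has norm at most $q^{d(\gamma)+6N}\|y\|_*$.
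\end{proof}

\subsection{Analytic continuation}

For small $\zeta\in\C$ and small $r=\sum r_\gamma\gamma\in M_2(\ell^1G)$, put
\[
\Phi(\zeta,r)=\sum_{m\geq1}\frac1m\Tr\,\tau\Big(\big(\zeta e(u+u^*)+r\big)^m\Big),\qquad x=w\zeta^2.
\]

\begin{proposition}\label{prop:cont}
If $n$ is large enough, there are $\lambda>0$ and $0<\delta<1$ such that $\Phi$ extends holomorphically to the set
\[
|x|<2,\qquad|1-x|>1/25,\qquad\|r\|_\lambda<\delta,
\]
and satisfies $\big|\Phi(\zeta,r)-\frac x{1-x}\big|\leq1$ there.
\end{proposition}

\begin{proof}
Expand the powers into words. The letters are $U=\zeta eu$ and $U'=\zeta eu^*$, which we call \emph{main} letters, and the elements $r_\gamma\gamma$. Their heights are $1$, $-1$ and $\hgt(\gamma)$. A word of length $m$ has partial heights $\nu_0=0,\nu_1,\dots,\nu_m$, and its trace vanishes unless $\nu_m=0$.

The trace of a word is invariant under cyclic rotation. Rotating to a position of minimal height, we see that $\Phi$ is the sum of the traces of the nonempty words with $\nu_m=0$ and all $\nu_i\geq0$, each counted with the weight
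\begin{equation}\label{eq:weight}
1/\#\{0\leq i<m:\nu_i=0\}.
\end{equation}

We say that the $i$-th letter \emph{covers} the level $\max\{\nu_{i-1},\nu_i\}$ if it is a main letter, and the levels in $[\nu_{i-1}-c_\gamma,\nu_{i-1}+c_\gamma]$ if it is $r_\gamma\gamma$. A level is a \emph{cut} if it is covered by exactly one $U$, exactly one $U'$, and no other letter. A word with $\mu\geq1$ cuts decomposes uniquely as
\[
\alpha_0\,U\,\alpha_1\,U\cdots\alpha_{\mu-1}\,U\;\omega\;U'\,\beta_{\mu-1}\cdots U'\,\beta_1\,U'\,\beta_0,
\]
where the displayed main letters are those covering the cuts. The \emph{bottom piece} $(\alpha_0,\beta_0)$ covers only levels below the first cut. A \emph{middle piece} $(\alpha_i,\beta_i)$ covers exactly the levels strictly between two consecutive cuts. The \emph{top piece} $\omega$ covers only levels above the last cut. Pieces contain no cuts and may be empty. Up to a shift of heights they can be chosen independently, and the weight \eqref{eq:weight} depends only on the bottom piece.

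Let $K$ be the sum of the operators $y\mapsto\alpha y\beta$ over all middle pieces. Let $y_0$ be the sum of all top pieces. Let $\varphi$ be the weighted sum of the functionals $y\mapsto\Tr\,\tau(\alpha y\beta)$ over all bottom pieces. Let $\Phi_0$ be the contribution of the words without cuts. Since $UyU'=xPy$, we obtain
\begin{equation}\label{eq:renewal}
\Phi=\Phi_0+\varphi\big((1-xPK)^{-1}xPy_0\big).
\end{equation}
For small $\zeta$ and $r$, these rearrangements are justified by absolute convergence in $\ell^1$.

We now estimate a piece in $\mathcal Y$. The levels it covers form an interval, say of $\ell$ elements. Suppose that it has $m_0$ main letters, and let $N=\sum c_\gamma$ over its other letters. Those letters cover at most $3N$ levels. Any remaining level is crossed equally often in both directions and is not a cut, so it is covered by at least four main letters. Hence
\begin{equation}\label{eq:four}
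\ell\leq m_0/4+3N.
\end{equation}
Shift the heights so that the interval is $[1,\ell]$; for a bottom piece this uses that $\tau$ is a trace. Insert the factors $s^{-\nu_i}s^{\nu_i}$ between the letters. Up to its scalar matrix coefficient, a main letter covering $k$ becomes $p_k$, the letter $r_\gamma\gamma$ becomes $\gamma[\nu_{i-1}]$, and $y$ becomes $y^{(\ell)}$. By Lemma \ref{lem:piece} and \eqref{eq:four}, the operator given by a middle piece has norm at most
\[
\big(|\zeta|q^{1/4}\big)^{m_0}\prod q^{25c_\gamma}\|r_\gamma\|.
\]
Up to a factor $2$ from $\Tr$, the same bound holds for bottom pieces. Taking $y=1$, it holds for top pieces and for words without cuts.

Put $\vartheta=2|\zeta|q^{1/4}+\sum_\gamma q^{25c_\gamma}\|r_\gamma\|$. If $\vartheta\leq1/2$, the four series converge uniformly. Separating the empty pieces, we find that each of
\[
|\Phi_0|,\qquad\|\varphi-\Tr\circ\tau\|,\qquad\|K-1\|,\qquad\|y_0-1\|_*
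\]
is at most $2\sum_{m\geq1}(m+1)\vartheta^m$. Moreover,
\[
(1-xP)\Big(1+\frac x{1-x}P\Big)=1+\frac{x^2}{1-x}(P-P^2),\qquad\Tr\,\tau(P1)=1.
\]
Suppose that $|x|<2$ and $|1-x|>1/25$. By Lemma \ref{lem:P}, when $\vartheta$ and $1/q$ are smaller than an absolute constant, $1-xPK$ is invertible and the right side of \eqref{eq:renewal} is within $1$ of $x/(1-x)$.

Now $|x|<2$ implies $2|\zeta|q^{1/4}\leq6q^{-1/4}$. So it suffices to take $q$ large, then $\lambda=25c_0\log q$, and then $\delta$ small.
\end{proof}

\subsection{The singularity}

We fix $n,\lambda,\delta$ as in Proposition \ref{prop:cont}, with $\rho\geq2$.

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Put $c=\rho/2$, and write $h=ce+e(u+u^*)+r$ with $\|r\|_\lambda<\delta$. Define
\[
\mathcal R(z)=\tr\big((z-h)^{-1}\big),\qquad\Psi(z)=\Phi\big((z-c)^{-1},(z-ce)^{-1}r\big)
\]
for large $z$. Factor $z-ce$ out of $z-h$ and take the trace of the logarithmic derivative. By \eqref{eq:two}, this gives
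\begin{equation}\label{eq:R}
2\mathcal R(z)=\Tr\,\tau_0\big((z-h)^{-1}\big)-\frac1{z-c}-\frac1z+\Psi'(z).
\end{equation}
The trace $\tau_0$ factors through $G/A$, where $u$ vanishes. So the first three terms on the right are holomorphic for $|\mathrm{Im}\,z|>0.8\rho$.

Let $z_0=c+i\rho$, and consider
\[
\Omega=\{z:|\mathrm{Re}\,z-c|<0.2\rho,\ \mathrm{Im}\,z>0.8\rho\},\qquad\Omega'=\{z\in\Omega:|z-z_0|>\rho/20\}.
\]
In terms of $\xi=(z-c)/\rho$ we have $x=-\xi^{-2}$ and $|1-x|=|\xi-i||\xi+i|/|\xi|^2$. It follows that $|x|<2$ and $|1-x|\geq1/21$ on $\Omega'$ and on $-\Omega$. Also $\|(z-ce)^{-1}\|\leq1$ there. By Proposition \ref{prop:cont}, $\Psi$ continues to both sets, and $|\Psi-w/((z-c)^2-w)|\leq1$.

The integral of $w/((z-c)^2-w)$ around the circle $|z-z_0|=\rho/10$ has modulus $\pi\rho$. This exceeds the length of the circle, so the integral of $\Psi$ is nonzero. Hence $\Psi$ does not continue to $\Omega$. Neither does $\Psi'$, since $\Omega$ is convex and $\Omega'$ is connected. By \eqref{eq:R}, $\mathcal R(z)$ does not continue to $\Omega$, whereas $\mathcal R(-z)$ does. Therefore neither of the functions
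\[
\tr\big((h^2-z^2)^{-1}\big)=-\frac{\mathcal R(z)-\mathcal R(-z)}{2z},\qquad
\tr\big(h(h^2-z^2)^{-1}\big)=-\frac{\mathcal R(z)+\mathcal R(-z)}2
\]
continues to $\Omega$.

On the other hand, for $z\in\Omega$ with large imaginary part,
\[
\tr\big(h^i(h^2-z^2)^{-1}\big)=\int_0^\infty e^{tz^2}\tr\big(h^ie^{-th^2}\big)\,dt.
\]
Suppose that the function in the statement did not blow up exponentially. Integration by parts would then continue the right side to $\{\mathrm{Re}\,z^2<0\}$. This set contains $\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
The self-adjoint element $a$ has real spectrum in $\mathcal B$, so $\|e^{-ta^2}\|_{\mathcal B}$ grows subexponentially. If $\tr$ were continuous, the same would hold for $\sum_m(-t)^m\tr(a^{2m})/m!$. This contradicts Proposition \ref{prop:alg} with $h=\mathrm{diag}(a,0)$ and $i=0$.
\end{proof}

\section{A deformed signature operator on the base}\label{sec:base}

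In this section, we construct an invertible Dirac type operator on an even dimensional manifold $Y$ whose low energy part is covered by Proposition \ref{prop:alg}. Let $j=2k-2$, so that $j$ is even and $j\geq6$.

\subsection{The base manifold}

Take a large integer $N$, and let $b\in\Z G$ be obtained by rounding the coefficients of $N(\rho/4+u)$. Then
\begin{equation}\label{eq:h0}
h_0=\begin{pmatrix}b+b^*&1\\1&0\end{pmatrix}\quad\text{satisfies}\quad\|N^{-1}h_0-\mathrm{diag}(a,0)\|_\lambda<\delta.
\end{equation}

Let $W\subset\mathbb R^{2j}$ be a smooth regular neighborhood of a finite presentation complex of $G$. It has handles of index at most $2$. Put
\[
W_+=W\,\natural\,(S^j\times S^j\setminus\mathrm{int}\,D^{2j}),\qquad Y=W_+\cup_{\partial W}(-W).
\]
Then $Y$ is a closed stably parallelizable manifold with fundamental group $G$.

The module $H_j(\widetilde W_+)$ is free on the two standard spheres $s_1,s_2$. By sliding the first $j$-handle over the second \cite{Wa}, we arrange that the $j$-handles represent the basis $z_1=s_1+bs_2$, $z_2=s_2$. In this basis,
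\begin{equation}\label{eq:int}
\sum_{\gamma\in G}(z_i\cdot\gamma z_{i'})\,\gamma=(h_0)_{ii'}.
\end{equation}

Turn this handle decomposition upside down. We get a Morse function $f$ on $Y$ with $W_+=\{f\geq-1/4\}$. It has two critical points $o_1,o_2$ of index $j$, both at level $0$. Every other index is at most $2$ or at least $2j-2$. After rescaling $f$, we may assume that the critical points $o$ have disjoint charts of radius $2$ in which
\[
f=f(o)+\tfrac12(|y|^2-|x|^2).
\]
Choose a metric on $Y$ that is Euclidean in these charts.

Let $\alpha_1,\alpha_2$ be real closed $j$-forms with compact support in the interior of $\widetilde W_+$, Poincar\'e dual to $z_1,z_2$. In the chart at $o_i$, the disc $\{y=0,\ |x|^2\leq1/2\}$ is the cocore of the $i$-th handle. So for suitable lifts and orientations,
\begin{equation}\label{eq:dual}
\int_{\text{cocore at }o_i}\gamma\alpha_{i'}=\delta_{ii'}\delta_{\gamma,1}.
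\end{equation}

\subsection{Harmonic forms of the Witten Laplacian}

Write $\Lambda^p$ for the $L^2$-forms of degree $p$ on $\widetilde Y$. Put $d_T=e^{-Tf}de^{Tf}$ and $\Delta_T=(d_T+d_T^*)^2$. Choose a partition $\chi_0^2+\sum_o\chi_o^2=1$, where $\chi_o$ is supported in the chart at $o$ and equals $1$ on the unit ball. At the chosen lift of $o_i$, set
\[
\phi_i=\chi_{o_i}\,(T/\pi)^{j/2}e^{-T(|x|^2+|y|^2)/2}\,dx_1\wedge\dots\wedge dx_j.
\]
Let $\Gamma,\Xi:\ell^2(G)^2\to\Lambda^j$ be the equivariant maps that send the $i$-th basis vector to $\phi_i$ and to $e^{-Tf}\alpha_i$ respectively. Let $\Pi$ be the projection onto the kernel of $\Delta_T$ in degree $j$, and put $\Theta=\Pi\Xi$.

\begin{lemma}\label{lem:witten}
For large $T$ the following statements hold.
\begin{enumerate}
\item In degrees $j\pm1$ and $j\pm2$ we have $\Delta_{\pm T}\geq T$. In degree $j$, the spectrum of $\Delta_T$ lies in $\{0\}\cup[T,\infty)$.
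\item $\Theta$ is an isomorphism onto the range of $\Pi$, and $\|\Theta\|_\lambda<\infty$. Moreover, $\|\Theta^*\Theta-1\|_\lambda\to0$ as $T\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta_T=\Delta_0+T^2|df|^2+O(T)$. In the chart at $o$ it is a harmonic oscillator whose first nonzero eigenvalue is $2T$. The kernel of this oscillator is spanned by a Gaussian form whose degree is the index of $o$ \cite{Wi}. Localizing with the lifted partition gives
\[
\langle\Delta_T\psi,\psi\rangle\geq\sum_\chi\langle\Delta_T\chi\psi,\chi\psi\rangle-C\|\psi\|^2,
\]
with $C$ independent of $T$. Hence $\langle\Delta_T\psi,\psi\rangle\geq T\|\psi\|^2$ if $\psi$ has degree $j\pm1$ or $j\pm2$, or if it has degree $j$ and $\Gamma^*\psi=0$. The same argument applies to $-f$. The nonzero spectrum in degree $j$ is contained in the spectra in degrees $j\pm1$, so (1) follows. We also see that $\Gamma^*$ is injective on the range of $\Pi$.

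By Lemma \ref{lem:gap}, the operators $\Pi$ and $\int_0^\infty(e^{-t\Delta_T}-\Pi)\,dt$ on $\Lambda^j$ are bounded in $\|\cdot\|_\lambda$, uniformly in $T$. The forms $\Delta_T\phi_i$ are supported where $\chi_{o_i}$ is not locally constant, so $\|\Delta_T\Gamma\|_\lambda=O(e^{-T/3})$. Therefore
\[
\|\Gamma-\Pi\Gamma\|_\lambda=O(e^{-T/3}).
\]
In particular $\Gamma^*\Pi\Gamma\to1$ in $\|\cdot\|_\lambda$, and $\Pi\Gamma$ is an isomorphism onto the range of $\Pi$.

Since $f\geq-1/4$ on the support of $\alpha_i$, we have $\|\Xi\|_\lambda=O(e^{T/4})$. So $\Gamma^*\Pi\Xi-\Gamma^*\Xi\to0$. Next,
\[
e^{-Tf}\phi_i=\chi_{o_i}(T/\pi)^{j/2}e^{-T|y|^2}dx_1\wedge\dots\wedge dx_j,
\]
and pairing with this form converges to integration against $\chi_{o_i}$ over $\{y=0\}$. By \eqref{eq:dual}, $\Gamma^*\Xi\to1$; only a fixed finite set of group elements occurs here. Thus $\Gamma^*\Pi\Xi\to1$ in $\|\cdot\|_\lambda$. Now (2) follows from the identity $\Theta=\Pi\Gamma(\Gamma^*\Pi\Gamma)^{-1}\Gamma^*\Pi\Xi$.
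\end{proof}

We fix $T\geq\max\{\kappa_0^2,2\}$ so large that Lemma \ref{lem:witten} holds and \eqref{eq:h0} remains true with $(\Theta^*\Theta)^{-1}h_0$ in place of $h_0$.

\subsection{The deformed operator}

Let $S=i^{p(p-1)+j}*$ on $\Lambda^p$ be the signature grading. Then $S^2=1$ and $Sd=-d^*S$. Also $S=*$ on $\Lambda^j$ and $S=-*$ on $\Lambda^{j-1}$. For $\varepsilon>0$, define
\[
m=\varepsilon e^{2Tf},\qquad\D=d_T+d_T^*+mS.
\]
A direct computation gives
\begin{equation}\label{eq:anti}
mS\,d_T=-d_T^*\,mS,\qquad\D^2=\Delta_T+m^2+4Tm\,df\wedge S.
\end{equation}
So $\D^2$ preserves each of the spaces $\cH_p=\Lambda^p\oplus\Lambda^{2j+1-p}$, $0\leq p\leq j$. The compression of $\D$ to $\cH_p$ is zero for $p<j$, and $\D$ maps $\cH_j$ to $\cH_j\oplus\cH_{j-1}$. Let $E_j$ be the projection onto $\cH_j$.

\begin{proposition}\label{prop:base}
The operator $\D$ is invertible. If $\varepsilon$ is small, then for $i=0,1$ the integral over $[1,t]$ of
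\[
F_i(t)=\tr\big(\D^ie^{-t\D^2}E_j\big)
\]
blows up exponentially. Moreover, $F_1(t)=\tr(\D e^{-t\D^2})$.
\end{proposition}

\begin{proof}
By \eqref{eq:anti}, the anticommutator of $\D$ and $m^{-1}S$ is
\[
2+d_T^*m^{-1}S+m^{-1}Sd_T.
\]
The last two terms send degree $p$ to degree $2j-p-1$, so their compression to each $\cH_p$ is zero. Thus $\mathrm{Re}\langle\D\psi,m^{-1}S\psi\rangle=\|\psi\|^2$ on $\cH_p$. It follows that $\D^2\geq(\min m)^2$. The last assertion holds because the compressions of $\D$ to the other $\cH_p$ vanish.

Let $L_\varepsilon$ be the restriction of $\D^2$ to $\cH_j$. By Lemmas \ref{lem:gap} and \ref{lem:witten}, $e^{-L_0}-\Pi$ has spectral radius at most $e^{-1}$ for the norm $\|\cdot\|_\lambda$. By \eqref{eq:anti}, $L_\varepsilon-L_0$ is a bundle endomorphism of norm $O(\varepsilon)$. The Duhamel series then gives $\|e^{-tL_\varepsilon}-e^{-tL_0}\|_\lambda\to0$ as $\varepsilon\to0$, uniformly for $t\leq1$.

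For small $\varepsilon$, let $\Pi_\varepsilon$ be the Riesz idempotent of $e^{-L_\varepsilon}$ for the region $|z|>1/2$. Then
\begin{equation}\label{eq:riesz}
\|\Pi_\varepsilon-\Pi\|_\lambda\to0,\qquad\|e^{-tL_\varepsilon}(1-\Pi_\varepsilon)\|_\lambda=O(2^{-t}).
\end{equation}
On $L^2$ it is the spectral projection of $L_\varepsilon$ for $[0,\log2)$. For small $\varepsilon$, Lemma \ref{lem:witten} gives $\D^2\geq1$ on $\cH_{j-1}$. Hence $\D$ preserves the range of $\Pi_\varepsilon$.

Put
\[
J=\Pi_\varepsilon\Theta,\qquad J'=(\Theta^*\Pi_\varepsilon\Theta)^{-1}\Theta^*\Pi_\varepsilon,\qquad h_\varepsilon=J'\D J.
\]
For small $\varepsilon$ we have $J'J=1$ and $JJ'=\Pi_\varepsilon$. Since $(d_T+d_T^*)\Theta=0$, we get
\[
\varepsilon^{-1}h_\varepsilon=(\Theta^*\Pi_\varepsilon\Theta)^{-1}\Theta^*e^{2Tf}S\,\Pi_\varepsilon\Theta\longrightarrow(\Theta^*\Theta)^{-1}\Theta^*e^{2Tf}S\,\Theta
\]
in the norm $\|\cdot\|_\lambda$.

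The range of $\Xi$ consists of $d_T$-closed forms, and the range of $\Xi-\Theta$ lies in the closure of the image of $d_T$. By \eqref{eq:anti}, $e^{2Tf}S$ maps this closure into the orthogonal complement of the closed forms. Therefore
\[
\Theta^*e^{2Tf}S\,\Theta=\Xi^*e^{2Tf}S\,\Xi=\Big(\sum_\gamma\Big(\int\alpha_i\wedge\gamma\alpha_{i'}\Big)\gamma\Big)_{i,i'}=h_0,
\]
by \eqref{eq:int}. Our choice of $T$ now shows that Proposition \ref{prop:alg} applies to $h_\varepsilon/(\varepsilon N)$ when $\varepsilon$ is small. Finally, \eqref{eq:riesz} and the trace property give
\[
F_i(t)=\tr\big(h_\varepsilon^ie^{-th_\varepsilon^2}\big)+O(2^{-t}).
\]
The claim follows by rescaling $t$.
\end{proof}

\section{Divergence for fibered manifolds}\label{sec:fiber}

In this section, we prove the main theorems by shrinking the fibers of $M=Y\times S^3$. Fix $\varepsilon$ as in Proposition \ref{prop:base}. Integration by parts shows that if $\int_1^tF(t')\,dt'$ blows up exponentially, then so does $\int_1^tF(t')\,dt'/\sqrt{t'}$. It therefore suffices to identify the relevant heat traces with $F_0$ and $\pm F_1$, up to errors $O(e^{-t})$.

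\begin{proof}[Proof of Theorem \ref{thm:sgn}]
Let $\theta_1,\theta_2,\theta_3$ be the standard left invariant coframe on $S^3$, scaled so that $d\theta_3=\theta_1\wedge\theta_2$. For small $R>0$, equip $M$ with the metric
\[
g_Y+R^2(\theta_1^2+\theta_2^2)+R^4m^2\theta_3^2.
\]
The middle degree is $2k-1=j+1$. Only one component of the signature operator preserves the degree of forms, and it is conjugate by the Hodge star to $\pm*d$ in degree $j+1$. So the heat trace in \eqref{eq:eta} is $\pm\tr(*d\,e^{-t\Delta})$ in that degree.

The group $U(2)$ acts isometrically on the fibers. The de Rham complex of $\widetilde M$ is the orthogonal sum of four subcomplexes. Three of them consist of invariant forms:
\[
\mathcal C_0=\Lambda^*,\qquad\mathcal C_3=\Lambda^*\wedge\theta_1\wedge\theta_2\wedge\theta_3,\qquad\mathcal C=\Lambda^*\wedge\theta_3\oplus\Lambda^*\wedge\theta_1\wedge\theta_2.
\]
The fourth is the complement $\mathcal C'$ of the invariant forms. The four projections commute with $1_\F$.

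On $\mathcal C'$, the Casimir operator $\mathrm{Cas}=-\sum\mathcal L_{\xi_i}^2$ of $U(2)$ is bounded below by a positive constant independent of $R$. The Killing fields $\xi_i$ have length $O(R)$. By Cartan's formula, $-\sum\iota_{\xi_i}\mathcal L_{\xi_i}\mathrm{Cas}^{-1}$ is a chain contraction of $\mathcal C'$ of norm $O(R)$. Hence $\Delta\geq cR^{-2}$ on $\mathcal C'$, for some $c>0$.

The norms on $\mathcal C_0$ and $\mathcal C_3$ have weights proportional to $e^{2Tf}$ and $e^{-2Tf}$. In degree $j+1$, their Laplacians are therefore $\Delta_{-T}$ on $\Lambda^{j+1}$ and $\Delta_T$ on $\Lambda^{j-2}$. Both are at least $T$, by Lemma \ref{lem:witten}. So for small $R$, Lemma \ref{lem:gap} shows that $\mathcal C'$, $\mathcal C_0$ and $\mathcal C_3$ contribute $O(e^{-t})$ to both heat traces.

It remains to treat $\mathcal C$. For $\alpha\in\Lambda^p$ and $\beta\in\Lambda^{p-1}$, the map
\[
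\omega=\alpha\wedge\theta_3+\beta\wedge\theta_1\wedge\theta_2\longmapsto(\psi,\psi')=\big(m^{-1/2}\alpha,\ (-1)^{p-1}m^{1/2}S\beta\big)
\]
is unitary up to a constant factor. It turns $d$ and $d^*$ into
\[
(\psi,\psi')\mapsto(d_T\psi,\ mS\psi+d_T^*\psi')\quad\text{and}\quad(\psi,\psi')\mapsto(d_T^*\psi+mS\psi',\ d_T\psi').
\]
For $p=j$, these four components are those of $\D(\psi+\psi')$. So the Laplacian of $\mathcal C$ in degree $j+1$ becomes $\D^2$ on $\cH_j$. Moreover, up to the same constant factor,
\begin{align*}
\langle*d\omega,\omega\rangle&=\int_{\widetilde Y}\big(\bar\alpha\wedge\alpha+\bar\alpha\wedge d\beta+\bar\beta\wedge d\alpha\big)\\
&=\langle mS\psi,\psi\rangle+2\,\mathrm{Re}\langle d_T\psi,\psi'\rangle=\langle\D(\psi+\psi'),\psi+\psi'\rangle.
\end{align*}
Thus $*d$ becomes $E_j\D E_j$.

We conclude that $\Delta$ is invertible in degree $j+1$, hence also in degree $j+2$ by duality. In degree $j+1$ we have
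\[
\tr(e^{-t\Delta})=F_0(t)+O(e^{-t}),\qquad\tr(*d\,e^{-t\Delta})=F_1(t)+O(e^{-t}).
\]
The theorem now follows from Proposition \ref{prop:base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
Let $\Sigma$ be the spinor bundle of $Y$. The complexified exterior bundle is $\Sigma\otimes\Sigma^*$, the operator $d+d^*$ is the Dirac operator twisted by $\Sigma^*$, and $S$ is the chirality of $\Sigma$. Write
\[
\D=d+d^*+S\,V,\qquad V=TS(df\wedge{}+\iota_{df})+m.
\]
Then $V$ is self-adjoint and commutes with Clifford multiplication, so it is an endomorphism of $\Sigma^*$.

Give $M$ the product metric with the round sphere of radius $R$. Let $\Sigma'$ be the spinor bundle of $S^3$, with Clifford multiplication $c$. Under $\Sigma'\otimes\Sigma'\cong\Lambda^{even}T^*S^3\otimes\C$, the Dirac operator $D'$ of $S^3$ twisted by $\Sigma'$ is its signature operator. So $\ker D'$ consists of the constant functions, and the rest of the spectrum has modulus at least $1/R$. For an orthonormal frame $v_1,v_2,v_3$, the endomorphism $Z=\frac13\sum c(v_i)\otimes c(v_i)$ is $1$ on functions and $-1/3$ on $2$-forms.

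On the bundle $\Sigma^*\boxtimes\Sigma'$ over $M$, add to the product connection the skew-Hermitian $1$-form that vanishes on $TY$ and sends $v\in TS^3$ to $\frac13V\otimes c(v)$. The resulting twisted Dirac operator is
\[
D=(d+d^*)\otimes1+S\otimes D'+SV\otimes Z.
\]
It commutes with the fiberwise projection onto $\ker D'$, and it equals $\D$ on the range of this projection. Its first two terms anticommute, so $|D|\geq1/R-\|V\|$ on the complement. For small $R$, the operator $D$ is therefore invertible, and Lemma \ref{lem:gap} gives
\[
\tr(De^{-tD^2})=\tr(\D e^{-t\D^2})+O(e^{-t}).
\]
Proposition \ref{prop:base} completes the proof.
\end{proof}

\begin{remark}
For a product metric with round fibers, a reflection of $S^3$ shows that the delocalized eta integrand of the signature operator vanishes identically. Thus on one and the same manifold, the delocalized eta invariant is zero for some metrics and diverges for others.
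\end{remark}

\end{document}
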